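\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\def\ov{\overline}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\HH{\mathbb H}
\def\DD{\mathbb D}
\def\cH{\mathcal H}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cF{\mathcal F}
\def\cP{\mathcal P}
\def\cL{\mathcal L}
\def\gH{\mathfrak H}
\def\id{\mathrm{id}}
\def\pr{\mathrm{pr}}
\def\ori{\mathrm{or}}

\title[Locally conical spaces are stratified]{Locally conical spaces are stratified.\\ Intrinsic strata and intersection homology}
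\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Intrinsic stratification; Locally conical space; Homotopically stratified space; Intersection homology; Topological invariance.}
\subjclass{57N80, 55N33, 57P05, 54F45}

\begin{document}

\begin{abstract}
King's proof of the topological invariance of intersection homology sorts the points of a CS set by their local homeomorphism type. We show that this sorting produces a stratification even when none is given. Let $X$ be a finite-dimensional, locally compact metrizable space in which every point has a cone neighborhood, with no condition on the links. Then the local types define a locally finite stratification of $X$ by ENR homology manifolds, and $X$ is homotopically stratified in the sense of Quinn. In dimension at most three, $X$ is triangulable.

A canonical stratification of the same kind exists as soon as $X$ is locally contractible through open embeddings. On the pure-dimensional spaces of this class, intersection homology with general perversities is defined, satisfies Poincar\'e duality and is a topological invariant.
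\end{abstract}

\maketitle

Intersection homology is built from a stratification, and yet it depends only on the underlying space \cite{GM}. King \cite{King}, following Sullivan, explains this as follows. Write $x\sim y$ when the pointed germs $(X,x)$ and $(X,y)$ are homeomorphic. If $X$ is a CS set in the sense of Siebenmann \cite{Si}, the connected components of the equivalence classes are the strata of an intrinsic CS set, and every CS stratification can be compared with this one. Chataur, Saralegi-Aranguren and Tanr\'e \cite{CST} carry out the comparison for perversities defined stratum by stratum.

The relation $\sim$ makes sense in any space, but in these works its good behaviour comes from a stratification given in advance. We look for a condition on the topology alone that produces the strata. Throughout, a \emph{space} is locally compact, separable, metrizable and of finite covering dimension.

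In piecewise linear topology the condition is classical: a subset of $\R^N$ can be triangulated if each of its points has a linear cone neighborhood \cite{RS}. Call a space \emph{locally conical} if each point is the apex of a neighborhood homeomorphic to the open cone on a compact space. Nothing is asked of this compact space, the link, so no induction on the dimension is available. Handel \cite[Proposition 3.2]{Ha} showed that a locally conical space may have no CS stratification at all. It is not even clear that a compact one has finitely many local types, or that the points of one type form a locally closed set.

Our main result says that such a space is nevertheless stratified. By a \emph{homotopical stratification} we mean a locally finite partition into connected ENR homology manifolds which satisfies the frontier condition and the two conditions of Quinn \cite{Q88}; see Definition~\ref{def:strat}.

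\begin{theorem}
Let $X$ be a locally conical space. The connected components of the classes of $\sim$ form a homotopical stratification of $X$, and they are the orbits of the compactly supported isotopies. In particular, if $X$ is compact, it has only finitely many local homeomorphism types.
\end{theorem}

One consequence is a topological characterization of polyhedra in low dimensions: \emph{a space of dimension at most $3$ is triangulable if, and only if, it is locally conical} (Corollary~\ref{cor:three}). The non-triangulable $4$-manifolds show that the bound is sharp.

Cones are not really needed. By Borsuk's theorem, a locally contractible space is an ENR. Call $X$ \emph{locally shrinkable} if each point $x$ has a neighborhood which contracts to $x$, keeping $x$ fixed, through maps that are open embeddings until the last instant. This strengthening of Borsuk's hypothesis already forces a stratification.

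\begin{theorem}
Let $X$ be a locally shrinkable space. Sort its points by the homeomorphism type of the germ $(X\times\R,(x,0))$. The connected components of the classes form a homotopical stratification of $X$.
\end{theorem}

The statement is false for embeddings that are not open, already for a union of two convex sets (Remark~\ref{rem:hyp}).

These stratifications carry the tame intersection homology $\gH^{\ov p}_*$, which we define by Deligne's sheaf, with coefficients in a field.

\begin{theorem}
Let $X$ be a compact space of pure dimension $n$, stratified by Theorem A or B, and let $\ov p$ be any perversity on its strata. The groups $\gH^{\ov p}_j(X)$ are finite-dimensional. If the regular part is orientable, $\gH^{\ov p}_j(X)$ is dual to $\gH^{D\ov p}_{n-j}(X)$. These groups are invariant under refinement, for perversities related by \eqref{eq:refine}.
\end{theorem}

Here is the idea behind Theorem A. An open set $U$ that can be compressed by isotopies towards a point $x$ can often be compressed towards other points as well. We call these points the \emph{centres} of $U$. We prove that a homeomorphism carrying $x$ to a centre $y$ can be chosen continuously in $y$ (Proposition~\ref{prop:section}). Applied to a ray ending at $x$, these homeomorphisms sweep out a singular collar on the set of centres. Hence, at any point of $U$ which is not a centre, the set of centres has strictly greater dimension (Proposition~\ref{prop:jump}). The strata are the components of the level sets of this dimension.

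\medskip
The closest earlier results are the following.

-- Perelman \cite{Pe} stratifies the locally conical spaces whose links are, inductively, of the same kind. Alattar and Tadman \cite{AT} prove that these spaces are CS sets, and point out that Handel's example prevents the extension of their theorem to arbitrary links. Theorem A gives the homotopical statement that does extend.

-- Ancel and Bellamy \cite{AB} study locally conical spaces that are assumed to be homogeneous. Their Lemma 1, related to the uniqueness theorem of Kwun \cite{Kw}, moves the apex of one cone to the apex of an interlaced cone. Proposition~\ref{prop:section} is a version with parameters.

-- Quinn \cite{Q87} and Friedman \cite{F09} prove topological invariance and duality for intersection homology when a homotopical stratification by manifolds is given. Invariance under refinement for CS sets is treated in \cite{CST,Sa,F19}. In Theorem C the class of spaces is new; once constructibility is known, the sheaf arguments are the usual ones.

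We also use the compressions of Siebenmann, Guillou and H\"ahl \cite{SGH}, a selection argument of Uspenskij \cite{Us}, and the theorem of Bredon and Bryant on homogeneous ENRs \cite{Br70,Bry}.

\medskip
Each space is given a metric, with open balls $B(z,\varepsilon)$. We write $V\Subset U$ when $\ov V$ is compact and contained in $U$. For dimension theory we refer to \cite{HW}.

\tableofcontents
\setcounter{theorem}{0}

\section{Stratifications and local contractions}

\begin{quote}
We fix the notion of stratification and compare three ways of contracting a neighborhood to a point.
\end{quote}

\begin{definition}\label{def:strat}
Let $\cS$ be a partition of a space $X$ into connected, locally closed subsets, the \emph{strata}. Let $M_k$ be the union of the strata of dimension $k$, and $X_k=M_0\cup\dots\cup M_k$. We call $\cS$ a \emph{homotopical stratification} if the following conditions hold.
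\begin{enumerate}[(S1)]
\item $\cS$ is locally finite, and every locally closed union of strata is an ENR. Each stratum $S$ is a homology manifold: $H_*(S,S\setminus x;\Z)\cong H_*(\R^k,\R^k\setminus 0;\Z)$ for $x\in S$ and $k=\dim S$.
\item If $S\neq T$ are strata and $S\cap\ov T\ne\emptyset$, then $S\subset \ov T$ and $\dim S<\dim T$.
\item For $i<k$, there are a neighborhood $N$ of $M_i$ in $M_i\cup M_k$ and a homotopy $N\times[0,1]\to M_i\cup M_k$ from the inclusion to a retraction onto $M_i$. It is stationary on $M_i$ and keeps $N\cap M_k$ in $M_k$ for $t<1$.
\item For $i<k$, consider the paths $\omega$ with $\omega(0)\in M_i$ and $\omega(]0,1])\subset M_k$. Evaluation at $0$ is a Hurewicz fibration from this path space to $M_i$.
\end{enumerate}
\end{definition}

Conditions (S3) and (S4) are Quinn's definition of a homotopically stratified set.

To obtain stratifications finer than the intrinsic one, we allow a \emph{marking}, that is, a family $\cF$ of closed subsets of $X$. All homeomorphisms and open embeddings $h$ between open subsets of $X$ are then required to satisfy $h(z)\in F\Leftrightarrow z\in F$, for every $F\in\cF$. This applies in particular to the relation $\sim$. The product $X\times\R$ is marked by the sets $F\times\R$. Everything below is proved for marked spaces; the introduction concerns the empty marking.

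\begin{definition}
The space $X$ is \emph{locally conical} if each point is the apex of an open neighborhood which is the open cone on a compact space, and which meets each $F\in\cF$ in a subcone, possibly empty.

It is \emph{locally shrinkable} if for each $x$ there are an open neighborhood $V$ and a homotopy $\gamma_t\colon V\to X$ such that $\gamma_0$ is the inclusion, $\gamma_t(x)=x$, $\gamma_1(V)=\{x\}$, and $\gamma_t$ is an open embedding for $t<1$.
\end{definition}

The second condition is modelled on the mock cones of \cite[\S5]{Si}.

For $U$ open in $X$, let $H(U)$ be the group of homeomorphisms of $X$ with compact support in $U$. A \emph{family} in $H(U)$ is a collection $(h_p)_{p\in P}$, with $P$ compact, such that $(p,z)\mapsto h_p(z)$ is continuous and all supports lie in one compact subset of $U$. The inverses then form a family too. An \emph{isotopy of $U$} is a family $(h_t)_{t\in[0,1]}$ in $H(U)$ with $h_0=\id$. It \emph{fixes} a set if every $h_t$ fixes this set pointwise.

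\begin{definition}
An open set $U$ \emph{compresses to} $x\in U$ if, for every compact $K\subset U$ and every neighborhood $W$ of $x$, some isotopy of $U$ fixes a neighborhood of $x$ and carries $K$ into $W$. We then call $x$ a \emph{centre} of $U$, and we denote the set of centres by $Z(U)$. The space $X$ is \emph{locally compressible} if each point has a basis of open neighborhoods that compress to it.
\end{definition}

The group $H(U)$ preserves $Z(U)$.

\begin{proposition}\label{prop:collapse}
Let $X$ be locally compressible, $x\in Z(U)$ and $K\subset U$ compact. There is a homotopy $\alpha_t\colon X\to X$, fixing $x$ and the complement of a compact subset of $U$, such that $\alpha_0=\id$, $\alpha_t\in H(U)$ for $t<1$, and $\alpha_1(K)=\{x\}$.
\end{proposition}

We call $\alpha$ a \emph{collapse} of $K$ to $x$.

\begin{proof}
Choose a basis $U=U_0\Supset U_1\Supset\cdots$ of neighborhoods compressing to $x$. At step $m$, carry the current image of $K$ into $U_{m+1}$ by an isotopy of $U_m$ fixing $x$. Concatenate these steps over $[0,1[$. From step $m$ on, all motion takes place in $U_m$, so $\alpha_t$ converges uniformly as $t\to1$.
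\end{proof}

\begin{proposition}\label{prop:implications}
A locally conical space is locally compressible. A locally compressible space is locally shrinkable. If $X$ is locally shrinkable, then $X\times\R$ is locally compressible.
\end{proposition}

\begin{proof}
Radial isotopies give the first assertion, and Proposition~\ref{prop:collapse} gives the second. For the third, fix $p=(x,0)$. Let $E\subset E'$ be open neighborhoods of $p$. Write $E\searrow E'$ if isotopies of $E'$, each fixing a neighborhood of $p$, carry $E$ into arbitrarily small neighborhoods of $p$.

\smallskip
$\bullet$ \emph{First step: for each $E'$ there is an $E$ with $E\searrow E'$.} After rescaling we may take $E'=U\times J$, with $J={]-5,5[}$. Choose $\gamma_t\colon V\to U$ as in the definition, and an open $V_0\Subset V$ containing $x$. We show that $E=V_0\times{]-1,1[}$ is suitable. Let $W\subset U$ be an open neighborhood of $x$ and $\eta>0$. Choose $T<1$ with $\gamma_T(\ov{V_0})\subset W$, and an open neighborhood $N\subset V_0$ of $x$ with $\gamma_t(N)\subset W$ for all $t$. Let $\tau\colon J\to[0,T]$ be continuous, with $\tau(s)=0$ for $s\le1$ and $\tau(s)=T$ for $s\ge2$. Set
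$$\Gamma\colon V\times J\to U\times J,\qquad \Gamma(z,s)=(\gamma_{\tau(s)}(z),s).$$

This injection is open. Indeed, let $C\subset V$ be a compact neighborhood of $z$, with frontier $\partial C$. Since $X$ is locally contractible, $\gamma_{\tau(s)}(z)$ has a connected open neighborhood $O$ whose closure misses $\gamma_{\tau(s)}(\partial C)$. For $s'$ near $s$, the set $O$ meets $\gamma_{\tau(s')}(C)$ and misses its frontier, so $O\subset\gamma_{\tau(s')}(C)$.

Choose an isotopy $\lambda_t$ of $V\times J$ which changes only the second coordinate, fixes a neighborhood of $\{x\}\times J$, and carries $(\ov{V_0}\setminus N)\times[-1,1]$ into $V\times[2,5[$. Extended by the identity, $\Gamma\lambda_t\Gamma^{-1}$ is an isotopy of $E'$ fixing a neighborhood of $p$. It carries $\ov E$ into a compact subset of $W\times J$. A last isotopy in the second coordinate, fixing a neighborhood of $X\times\{0\}$, brings this compact set into $W\times{]-\eta,\eta[}$.

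\smallskip
$\bullet$ \emph{Second step, following \cite{SGH}.} Suppose $E_0\searrow E'$. Choose $E\searrow E_0$, and an isotopy $h_t$ of $E'$, fixing a neighborhood of $p$, with $h_1(E_0)\subset E$. Then $E_1=h_1^{-1}(E_0)$ satisfies $E_0\searrow E_1\searrow E'$. Repeating this gives $E_0\searrow E_1\searrow E_2\searrow\cdots$ inside $E'$. The union of the $E_m$ compresses to $p$.
\end{proof}

\begin{example}\label{ex:cs}
A CS set, marked by its skeleta, is locally conical: a chart $\R^i\times\mathring cL$ is the open cone on the join $S^{i-1}*L$. The marked relation $\sim$ recovers the given strata. With the empty marking, it gives the strata of King's intrinsic CS set.
\end{example}

\section{Centres}

\begin{quote}
We show that centres pass to smaller neighborhoods and survive small perturbations. In this section and the next one, $X$ is locally compressible.
\end{quote}

The first statement is the basic trick of \cite{SGH}.

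\begin{proposition}\label{prop:rel}
Suppose that $V\Subset U$ have a common centre, and let $C\subset V$ and $K\subset U$ be compact. Some isotopy of $U$ fixes $C$ and carries $K$ into $V$.
\end{proposition}

\begin{proof}
We may assume $\ov V\subset K$. Let $h_t$ be an isotopy of $U$ which fixes a neighborhood $N$ of the common centre, with $h_1(K)\subset V$. Choose $k\in H(V)$ with $k(C)\subset N$. Since $k$ preserves $K$ and $V$, the isotopy $k^{-1}h_tk$ is suitable.
\end{proof}

\begin{proposition}\label{prop:trace}
If $V\Subset U$ have a common centre, then $Z(V)=Z(U)\cap V$.
\end{proposition}

\begin{proof}
Let $y\in Z(V)$. By Proposition~\ref{prop:rel}, a compact subset of $U$ can be carried into $V$ while a neighborhood of $y$ stays fixed. It can then be compressed towards $y$ in $V$. So $y\in Z(U)$.

Conversely, let $y\in Z(U)\cap V$. Let $K\subset V$ be compact and $W\Subset V$ a neighborhood of $y$. Take an isotopy $h_t$ of $U$ fixing a neighborhood of $y$, with $h_1(K)\subset W$. By Proposition~\ref{prop:rel}, some $\alpha\in H(U)$ fixes $K\cup\ov W$ and carries the support of this isotopy into $V$. Then $\alpha h_t\alpha^{-1}$ is an isotopy of $V$ which fixes a neighborhood of $y$ and carries $K$ into $W$.
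\end{proof}

\begin{proposition}\label{prop:stable}
Let $x\in Z(U)$, and let $(h_p)$ be a family in $H(X)$ with $h_{p_0}=\id$. Then $h_p(x)\in Z(U)$ for $p$ near $p_0$.
\end{proposition}

\begin{proof}
Choose $V'\Subset V\Subset U$ compressing to $x$. For $p$ near $p_0$, the point $y=h_p(x)$ satisfies $y\in V'\subset h_p(V)\subset U$. By Proposition~\ref{prop:rel}, a compact subset of $U$ can be carried into $V'$ while a neighborhood of $y$ stays fixed. It remains to note that $h_p(V)$ compresses to $y$.
\end{proof}

\begin{proposition}[Alexander trick]\label{prop:alex}
If $U$ has a centre, every family in $H(U)$ is homotopic, through families, to the constant family $\id$.
\end{proposition}

\begin{proof}
Let $K$ contain the supports of the $h_p$, and let $\alpha$ be a collapse of $K$. The support of $\alpha_th_p\alpha_t^{-1}$ lies in $\alpha_t(K)$, whose diameter tends to $0$ as $t\to1$.
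\end{proof}

\section{Moving a centre with parameters}

\begin{quote}
We construct homeomorphisms that carry one centre to another and depend continuously on the target. This is the main step towards Theorem A.
\end{quote}

Fix $V\Subset U$, both compressing to a point $x$. For $z\in Z(U)$ and an open neighborhood $W$ of $z$, set
$$A(z,W)=\{k\in H(U)\mid z\in k(V)\text{ and }k(\ov V)\subset W\}.$$

\begin{proposition}\label{prop:acyclic}
Suppose that $W\Subset U$ compresses to $z$. Then $A(z,W)$ is not empty, and every family in $A(z,W)$ is homotopic in $A(z,W)$ to a constant family.
\end{proposition}

\begin{proof}
Let $(k_p)_{p\in P}$ be such a family, where $P$ may be empty. Proposition~\ref{prop:alex} gives a homotopy $k_{p,t}$ from $k_p$ to $\id$. Let $K_1\subset U$ be a compact set containing $z$ and the supports of all the $k_{p,t}$.

The points $k_p^{-1}(z)$ form a compact subset of $V$. Apply Proposition~\ref{prop:rel} to $V\Subset U$ and invert the resulting isotopy. We get an isotopy $\beta_t$ of $U$ which fixes these points, with $K_1\subset\beta_1(V)$. Let $K_2\subset U$ be a compact set containing $K_1$, $\ov V$ and the supports of the $\beta_t$.

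Now apply Proposition~\ref{prop:rel} to $W\Subset U$. We get an isotopy $\alpha_t$ of $U$ which fixes $z$ and $\bigcup_pk_p(\ov V)$, with $\alpha_1(K_2)\subset W$. In particular $\alpha_1\beta_1\in A(z,W)$. We join $k_p$ to this element by the three successive homotopies
$$\alpha_t\,k_p,\qquad \alpha_1\,k_p\,\beta_t,\qquad \alpha_1\,k_{p,t}\,\beta_1 .$$
The first one agrees with $k_p$ on $\ov V$. The other two send $\ov V$ into $\alpha_1(K_2)\subset W$. The second one sends $k_p^{-1}(z)\in V$ to $z$. Finally, $k_{p,t}$ is supported in $\beta_1(V)$, so the third one sends $V$ onto $\alpha_1\beta_1(V)$, which contains $z$. All three therefore stay in $A(z,W)$.
\end{proof}

\begin{proposition}\label{prop:approx}
Let $P\subset Z(U)$ be compact and $\varepsilon>0$. There is a family $(k_z)_{z\in P}$ with $k_z\in A(z,B(z,\varepsilon))$ for every $z$.
\end{proposition}

\begin{proof}
Let $n=\dim P$. We choose $\varepsilon=\varepsilon_n\ge\dots\ge\varepsilon_0>0$ as follows. Given $\varepsilon_{i+1}$, cover $P$ by open sets $W\Subset U$ of diameter less than $\varepsilon_{i+1}$, each compressing to a point of $P$. By Proposition~\ref{prop:trace}, such a $W$ compresses to every point of $P\cap W$. Take $\varepsilon_i$ so small that each ball $B(z,\varepsilon_i)$, $z\in P$, lies in one of these sets. Put $A_i(z)=A(z,B(z,\varepsilon_i))$. We have two properties.
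\begin{enumerate}[(a)]
\item $A_0(z)\ne\emptyset$, and a family in $A_i(z)$ extends to a family in $A_{i+1}(z)$ over the cone on its parameter space. This is Proposition~\ref{prop:acyclic}.
\item A family in $A_i(z)$ lies in $A_i(z')$ for all $z'\in P$ near $z$. This follows from compactness.
\end{enumerate}

The rest is the selection argument of \cite{Us}. We construct finite open covers $(O_a)_{a\in J_i}$ of $P$, for $0\le i\le n$, with disjoint index sets. Let $N_i(z)$ be the simplicial complex whose simplices are the sets of indices $a\in J_0\cup\dots\cup J_i$ with $z\in\ov{O_a}$, containing at most one index from each $J_l$. Let $N_i=\bigcup_zN_i(z)$ and $N_{-1}=\emptyset$. Along with the covers, we construct a family $f$ over $N_i$ such that
\begin{equation}\label{eq:carrier}
f(N_i(z))\subset A_i(z)\quad\text{for all }z\in P.
\end{equation}
Suppose this done for $i-1$. For each $z$, property (a) extends the restriction of $f$ to $N_{i-1}(z)$ to a family $f^z$ in $A_i(z)$ over the cone. By (b), $z$ has an open neighborhood $O_z$ in $P$ such that, for $z'\in\ov{O_z}$, the family $f^z$ lies in $A_i(z')$ and $N_{i-1}(z')\subset N_{i-1}(z)$. Let $J_i$ index a finite subcover. In $N_i$, the link of the new vertex attached to $O_z$ lies in $N_{i-1}(z)$, and no two new vertices are adjacent. So we can define $f$ on the star of this vertex by $f^z$, and \eqref{eq:carrier} holds.

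Since $\dim P\le n$, the $n+1$ covers have a common finite open refinement which is a union of $n+1$ collections, each made of pairwise disjoint sets \cite{Os}. To a member $G$ of the $i$-th collection, assign an index $a(G)\in J_i$ with $G\subset O_{a(G)}$. Let $(\phi_G)$ be a subordinate partition of unity. The map $\pi(z)=\sum_G\phi_G(z)\,a(G)$ is continuous and $\pi(z)\in N_n(z)$. Set $k_z=f_{\pi(z)}$.
\end{proof}

\begin{proposition}\label{prop:section}
Let $x\in Z(U)$ and let $P\subset Z(U)$ be compact. There is a family $(g_y)_{y\in P}$ in $H(U)$ with $g_y(x)=y$.
\end{proposition}

\begin{proof}
Choose a basis $U=U_0\Supset U_1\Supset\cdots$ of neighborhoods compressing to $x$. Starting from $g^0_y=\id$, we construct families $g^m$ in $H(U)$ such that, for $m\ge1$,
\begin{equation}\label{eq:induct}
y\in g^m_y(U_m)\subset B(y,1/m),\qquad (g_y^{m-1})^{-1}g^{m}_y\in H(U_{m-1}).
\end{equation}
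Given $g^m$, set $u(y)=(g^m_y)^{-1}(y)$. This is a continuous map from $P$ to $Z(U)\cap U_m$, which is $Z(U_m)$ by Proposition~\ref{prop:trace}. By compactness, there is an $\varepsilon>0$ with $g^m_y(B(u(y),\varepsilon))\subset B(y,1/(m+1))$ for all $y$. Apply Proposition~\ref{prop:approx} to $U_{m+1}\Subset U_m$, to $u(P)$ and to $\varepsilon$. Then $g^{m+1}_y=g^m_y\,k_{u(y)}$ satisfies \eqref{eq:induct}.

For $l\ge m\ge1$, the maps $g^l_y$ and $g^m_y$ agree outside $U_m$, and both send $U_m$ onto $g^m_y(U_m)$. The diameters of these two sets tend to $0$ with $1/m$, uniformly in $y$. So the maps $g^m_y$ and their inverses converge, uniformly on $P\times X$, to mutually inverse homeomorphisms. The limit $g_y$ sends $x$ to $y$ and agrees with $g^1_y$ outside $U_1$. It preserves the marking, whose members are closed.
\end{proof}

Together with Proposition~\ref{prop:alex}, this shows that \emph{$Z(U)$ is the orbit of $x$ under the isotopies of $U$.}

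\section{The intrinsic stratification. Theorems A and B}

\begin{quote}
We prove that the dimension of the set of centres jumps as soon as one leaves this set. The stratification follows.
\end{quote}

The next statement is a form of the dimension inequality for $Z$-sets, cf.\ \cite{BM,GT}.

\begin{proposition}\label{prop:zset}
Let $P\subset X$ be compact and non-empty. Let $F\colon P\times[0,1]\to X$ be a map with $F(y,0)=y$ and $F(y,t)\notin P$ for $t>0$. Then the image $Y$ of $F$ satisfies $\dim Y>\dim P$.
\end{proposition}

\begin{proof}
Let $k=\dim P$. If $k=0$, it suffices to note that $Y$ contains a non-constant path. Let $k\ge1$ and suppose $\dim Y\le k$. By Alexandroff's theorem, $\check H^k(P,C;\Z)\neq0$ for some closed $C\subset P$. By Hopf's classification theorem, some map $f\colon(P,C)\to(S^k,*)$ is not null-homotopic relative to $C$; see \cite[Chapter VIII]{HW}.

The compact set $F\big(C\times[0,1]\cup P\times\{1\}\big)$ meets $P$ exactly in $C$. Extend $f$ to it by the constant value $*$. Since $\dim Y\le k$, this map extends further to $Y$. Then $f\circ F$ is a null-homotopy of $f$ relative to $C$, a contradiction.
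\end{proof}

\begin{definition}
Let $X$ be locally compressible and $x\in Z(U)$. We set
$$d(x)=\max\{\dim P\mid P\subset Z(U)\text{ compact}\}.$$
\end{definition}

This integer does not depend on $U$. Indeed, let $V\Subset U$ compress to $x$. Then $Z(V)=Z(U)\cap V$, and any compact subset of $Z(U)$ is carried into this set by an element of $H(U)$. It follows that $d$ is constant on $Z(U)$ and on each class of $\sim$.

\begin{proposition}\label{prop:jump}
Let $X$ be locally compressible. If $x\in Z(U)$ and $z\in U\setminus Z(U)$, then $d(z)>d(x)$.
\end{proposition}

\begin{proof}
Choose a compact $P\subset Z(U)$ of dimension $d(x)$ and a family $(g_y)_{y\in P}$ as in Proposition~\ref{prop:section}. Let $\alpha$ be a collapse of $\{z\}$ to $x$ in $U$. Set
$$h_{y,t}=g_y\,\alpha_{1-t},\qquad F(y,t)=h_{y,t}(z).$$
We have $F(y,0)=y$. For $t>0$, the map $h_{y,t}$ belongs to $H(U)$, so $F(y,t)\notin Z(U)$ and $d(F(y,t))=d(z)$. By Proposition~\ref{prop:zset}, the image $Y$ of $F$ has dimension greater than $d(x)$.

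Fix $(y_0,t_0)$ with $t_0>0$, and let $W$ compress to $F(y_0,t_0)$. Apply Proposition~\ref{prop:stable} to the family $h_{y,t}h_{y_0,t_0}^{-1}$. It shows that $F$ sends a compact neighborhood of $(y_0,t_0)$ into $Z(W)$. The image of this neighborhood has dimension at most $d(z)$. Countably many such neighborhoods cover $P\times{]0,1]}$, so the countable sum theorem gives
$$d(x)<\dim Y\le\max(d(x),d(z)).\qedhere$$
\end{proof}

We use the theorem of Bredon and Bryant \cite{Br70,Bry}: \emph{a homogeneous ENR of dimension $k$, whose integral local homology groups are finitely generated, is a homology $k$-manifold.}

\begin{theorem}\label{thm:A}
Let $X$ be a locally compressible marked space, for instance a locally conical one.
\begin{enumerate}[\rm(i)]
\item The connected components of the classes of $\sim$ form a homotopical stratification.
\item The strata are the orbits of the isotopies of $X$. Each point $x$ of a stratum $S$ has a compact neighborhood $P$ in $S$ which parametrizes a family $(g_y)$ of stratum preserving homeomorphisms with $g_y(x)=y$.
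\end{enumerate}
\end{theorem}

\begin{proof}
Set $X_k=\{d\le k\}$ and $M_k=\{d=k\}$. By Proposition~\ref{prop:jump}, $X_k$ is closed and
\begin{equation}\label{eq:local}
M_k\cap U=Z(U)\quad\text{whenever $U$ compresses to a point of $M_k$.}
\end{equation}

$\bullet$ \emph{The strata.} The orbits of the isotopies of $X$ are path connected, and each lies in some $M_k$. They are open in $M_k$, by \eqref{eq:local} and the remark after Proposition~\ref{prop:section}. So they are the components of the $M_k$. A class of $\sim$ is a union of orbits and lies in one $M_k$, so its components are orbits too. We call the orbits strata. Those in $M_k$ are locally compact, and have dimension $k$ by the definition of $d$. Assertion (ii) now follows from Propositions \ref{prop:section} and~\ref{prop:alex}.

The closure of an orbit is a union of orbits. A stratum $T\subset M_k$ is closed in $M_k$, so $\ov T\setminus T\subset X_{k-1}$. This proves (S2).

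\smallskip
$\bullet$ \emph{Homology manifolds.} A collapse to $x$ restricts to any union of strata containing $x$. So a locally closed union of strata is locally contractible, and therefore an ENR.

Let $S$ be a stratum, $x\in S\cap Z(U)$, and $K\subset S\cap U$ a compact neighborhood of $x$ in $S$. We claim that the map
$$H_*(S,S\setminus K;\Z)\to H_*(S,S\setminus x;\Z)$$
is onto. A class in the target comes from $H_*(S,S\setminus W;\Z)$, for some neighborhood $W$ of $x$. Take an isotopy $h_t$ fixing $x$ with $h_1(K)\subset W$. Applying $h_1^{-1}$ gives a class in the source, and does not change the class at $x$. This proves the claim.

Since $S$ is an ENR, this map factors through the homology of a compact polyhedral pair. So the local homology of $S$ is finitely generated. As $S$ is homogeneous, it is a homology manifold by the theorem of Bredon and Bryant.

\smallskip
$\bullet$ \emph{Local finiteness.} Take coefficients in $\Z/2$. If $V\Subset V'$ are open in an ENR, the map $H^*_c(V)\to H^*_c(V')$ has finite rank \cite[II.17]{Br}. Let $V\Subset V'\Subset V''$ be open in $X$. Apply this fact to $X_k$ and $X_{k-1}$, and use the exact sequences
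$$H^{k-1}_c(X_{k-1}\cap O)\to H^k_c(M_k\cap O)\to H^k_c(X_k\cap O),\qquad O=V,V',V''.$$
We find that $H^k_c(M_k\cap V)\to H^k_c(M_k\cap V'')$ has finite rank, hence so has $H^k_c(M_k\cap V)\to H^k_c(M_k)$. By Poincar\'e duality for homology manifolds, the last map is $H_0(M_k\cap V)\to H_0(M_k)$. Its rank is the number of strata of dimension $k$ that meet $V$. This completes (S1).

\smallskip
$\bullet$ \emph{Condition \textup{(S4)}.} Over a neighborhood $P$ as in (ii), the map $(y,\omega)\mapsto g_y\circ\omega$ identifies the path space with the product of $P$ and the fibre over $x$. So the evaluation is locally trivial over a paracompact base, and it is a Hurewicz fibration.

\smallskip
$\bullet$ \emph{Condition \textup{(S3)}.} Choose compact sets $P_j\subset Z(U_j)\subset M_i$, $j\geq 1$, forming a locally finite family in $M_i$. Choose them together with continuous functions $\rho_j\colon M_i\to[0,1]$, supported in $P_j$, such that the interiors of the sets $\rho_j^{-1}(1)$ cover $M_i$. Let $x_j\in Z(U_j)$, and let $(g^j_y)_{y\in P_j}$ be given by Proposition~\ref{prop:section}. Let $\alpha^j$ be a collapse to $x_j$, in $U_j$, of a compact neighborhood of $x_j$. Put
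$$\lambda^j_{y,t}=g^j_y\,\alpha^j_{t\rho_j(y)}\,(g^j_y)^{-1}\ \text{ for }y\in P_j,\qquad \lambda^j_{y,t}=\id\ \text{ for }y\in M_i\setminus P_j.$$
The locally finite composition $\Lambda_{y,t}=\lambda^1_{y,t}\lambda^2_{y,t}\cdots$ depends continuously on $(y,t)$ and fixes $y$. For $t<1$ it is a stratum preserving homeomorphism.

Let $y_0\in M_i$, and choose $j$ with $\rho_j=1$ near $y_0$. For $(y,z)$ near $(y_0,y_0)$ we have $\Lambda_{y,1}(z)=y$. Indeed, the factors applied before $\lambda^j_{y,1}$ keep $z$ near $y_0$, this factor sends the resulting point to $y$, and the remaining factors fix $y$.

The ENR $M_i$ is a retract of a neighborhood in $X$; let $r$ be the retraction. On a smaller neighborhood we have $\Lambda_{r(z),1}(z)=r(z)$. The homotopy $(z,t)\mapsto\Lambda_{r(z),t}(z)$, restricted to $M_i\cup M_k$, gives (S3).
\end{proof}

\begin{theorem}\label{thm:B}
Let $X$ be a marked space such that $X\times\R$ is locally compressible, for instance a locally shrinkable one. Say that $x$ and $y$ are \emph{stably equivalent} if $(x,0)\sim(y,0)$ in $X\times\R$. The connected components of the stable classes form a homotopical stratification of $X$.
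\end{theorem}

\begin{proof}
The classes of $\sim$ in $X\times\R$ are invariant under translation. So the strata given by Theorem~\ref{thm:A} are the products $S\times\R$, where $S$ is a component of a stable class. A retract of an ENR is an ENR, and the local homology of $S$ is that of $S\times\R$, shifted by one. This gives (S1) and (S2). For (S3), restrict the homotopy to $X\times\{0\}$ and project it to $X$. The evaluation map of (S4) is a retract of the corresponding map for $X\times\R$, so it is a fibration.
\end{proof}

\section{Constructible complexes}

\begin{quote}
The strata above have no product charts. We use compressions instead to prove that the usual sheaf operations preserve constructibility. As a first application, we triangulate the locally conical spaces of dimension three.
\end{quote}

Let $X$ be stratified by Theorem~\ref{thm:A} or~\ref{thm:B}. A \emph{complex} is an object of the bounded derived category of sheaves of vector spaces over a field $\Bbbk$. We denote the Verdier dual by $\DD$, and hypercohomology with supports in a point $x$ by $\HH^*_x$. A complex is \emph{weakly constructible} if its cohomology sheaves are locally constant on the strata. It is \emph{constructible} if, in addition, their stalks are finite-dimensional.

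Since a stratum $S$ is a homology manifold, any complex $E$ on $S$ with locally constant cohomology satisfies
\begin{equation}\label{eq:purity}
\HH^q_x(S;E)\cong\cH^{q-\dim S}(E)_x.
\end{equation}

We regard an isotopy as a map $h\colon X\times\R\to X$, independent of $t$ for $t\le0$ and for $t\ge1$. Let $\pr$ be the projection to $X$. The functor $\pr^*$ is fully faithful. Its image consists of the complexes whose cohomology is locally constant on each line $\{z\}\times\R$ \cite[Proposition 2.7.8]{KS}.

\begin{proposition}\label{prop:cone}
Let $X$ be stratified by Theorem~\ref{thm:A}. A complex $A$ is weakly constructible if, and only if, $h^*A\cong\pr^*A$ for every isotopy $h$ of $X$. In this case, for $x\in Z(U)$, the maps
$$\HH^*(U;A)\to\cH^*(A)_x\quad\text{and}\quad\HH^*_x(X;A)\to\HH^*_c(U;A)$$
are isomorphisms.
\end{proposition}

\begin{proof}
Each track of an isotopy lies in one stratum, which gives the direct implication. Suppose now that $h^*A\cong\pr^*A$ for all $h$. There is a unique such isomorphism $\theta$ which is the identity for $t=0$. By uniqueness, $\theta$ is the identity over any open set fixed by $h$.

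The \emph{transport} $\theta_1h_1^*$ takes classes defined on $O$, with supports in $K$, to classes defined on $h_1^{-1}(O)$, with supports in $h_1^{-1}(K)$. If $h$ is an isotopy of $U$, the transport is the identity of $\HH^*(U;A)$ and of $\HH^*_c(U;A)$, by homotopy invariance. Let $V\Subset U$ compress to $x$.

\smallskip
$\bullet$ \emph{Ordinary cohomology.} A germ at $x$ is represented on some neighborhood $W$. Choose an isotopy of $U$ which fixes a neighborhood of $x$ and carries $\ov V$ into $W$. Transport gives a class on $V$ with the same germ. In the same way, a class on $U$ which vanishes on $W$ vanishes on $V$.

The set $U$ is the union of a sequence $V_1\Subset V_2\Subset\cdots$ of open sets compressing to $x$: take preimages of $V$ under compressions. By what precedes, the tower $\HH^*(V_m;A)$ is pro-isomorphic to $\cH^*(A)_x$. The Milnor sequence gives the first isomorphism. It holds at every point of $Z(U)$, so $A$ is weakly constructible by \eqref{eq:local}.

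\smallskip
$\bullet$ \emph{Compact supports.} The map $\HH^*_c(V;A)\to\HH^*_c(U;A)$ is onto, because transport can move any compact support into $V$. Suppose that a class with compact support $C\subset V$ becomes zero with supports in a compact set $K\subset U$. By Proposition~\ref{prop:rel}, we can move $K$ into $V$ while fixing a neighborhood of $C$. So the class is zero in $\HH^*_c(V;A)$, and the map is an isomorphism.

Take a basis $U\Supset U_1\Supset U_2\Supset\cdots$ of neighborhoods compressing to $x$. The tower $\HH^*_{\ov{U_m}}(X;A)$ is interleaved with the constant tower $\HH^*_c(U_m;A)$. The Milnor sequence gives the second isomorphism.
\end{proof}

\begin{proposition}\label{prop:six}
Let $X$ be stratified by Theorem~\ref{thm:A} or~\ref{thm:B}, and let $A$ be constructible.
\begin{enumerate}[\rm(a)]
\item $\DD A$ is constructible, and $\cH^q(\DD A)_x\cong\HH^{-q}_x(X;A)^\vee$.
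\item If $X$ is compact, $\HH^*(X;A)$ is finite-dimensional.
\item Suppose that $M_k$ is closed. Let $i$ and $j$ be the inclusions of $M_k$ and of its complement. Then $Rj_*$ and $i^!$ preserve constructibility.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider first the case of Theorem~\ref{thm:A}. By Proposition~\ref{prop:cone}, each point has arbitrarily small neighborhoods $U$ with $\HH^*(U;A)$ finite-dimensional. The classical Mayer--Vietoris argument of Wilder, see \cite[V.3]{Bo}, has two consequences. First, $\HH^*(K';A)\to\HH^*(K;A)$ has finite rank when $K'$ is a compact neighborhood of a compact set $K$. This gives (b). Secondly, $\HH^*_c(V;A)\to\HH^*_c(U;A)$ has finite rank when $V\Subset U$. If both sets compress to $x$, this map is an isomorphism, so $\HH^*_x(X;A)$ is finite-dimensional.

We have $\HH^q(U;\DD A)=\HH^{-q}_c(U;A)^\vee$. By Proposition~\ref{prop:cone}, this group maps isomorphically to the stalk of $\DD A$ at each point of $Z(U)$. This proves (a).

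For (c), let $B$ be constructible on $X\setminus M_k$ and let $h$ be an isotopy of $X$. The map $h$ is the composition of $\pr$ with a homeomorphism of $X\times\R$ that preserves $M_k\times\R$. Hence
$$h^*Rj_*B\cong R(j\times\id)_*h^*B\cong R(j\times\id)_*\pr^*B\cong\pr^*Rj_*B,$$
and $Rj_*B$ is weakly constructible. Now $i^*Rj_*B\cong i^!j_!B[1]$. By \eqref{eq:purity}, its stalk at $x$ is a shift of $\HH^*_x(X;j_!B)$, which is finite-dimensional. So $Rj_*B$ is constructible. The triangle $i_*i^!A\to A\to Rj_*j^*A$ gives the claim for $i^!$.

In the case of Theorem~\ref{thm:B}, apply these results on $X\times\R$. The functor $\pr^*$ commutes with $Rj_*$ and $i^!$. Up to a shift, it commutes with $\DD$ and with cohomology supported in a point. For (b), take $K=X\times\{0\}$ and $K'=X\times[-1,1]$.
\end{proof}

\begin{corollary}\label{cor:three}
A space of dimension at most $3$ is triangulable if, and only if, it is locally conical.
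\end{corollary}

\begin{proof}
Polyhedra are locally conical. Conversely, by Munkres \cite{Mu}, a locally triangulable space of dimension at most $3$ is triangulable. So it suffices to prove that each link $L$ is a polyhedron.

The product $L\times\R$ is open in $X$, so Theorem~\ref{thm:B} applies to $L$. It gives finitely many strata, of dimension at most $2$. Homology manifolds of dimension at most $2$, over $\Z$ or over a field, are manifolds \cite[V.16.32]{Br}. Each end of a $1$-dimensional stratum converges to a point of the finite set $L_0$, so $L_1$ is a finite graph.

Take $\Bbbk=\Z/2$ and let $j$ be the inclusion of the surface $M=L\setminus L_1$. The complex $B=Rj_*\Bbbk=\DD(j_!\Bbbk)[-2]$ is constructible. Let $z$ be a point of a $1$-dimensional stratum $e$. We have $\HH^*_z(L;B)=0$. The triangle $j_!\Bbbk\to B\to B|_{L_1}$, formula \eqref{eq:purity} and Proposition~\ref{prop:six}(a) give
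$$\cH^q(B)_z\cong\HH^{q+2}_z(L;j_!\Bbbk)\quad\text{and}\quad \HH^{q+2}_z(L;j_!\Bbbk)^\vee\cong\cH^{-q}(B)_z.$$
Along $e$, the complex $B$ is therefore a locally constant sheaf of finite Boolean algebras, placed in degree $0$. Its minimal idempotents split $M$, near $z$, into finitely many open pieces $M'$. For each piece, $Rj_*\Bbbk_{M'}$ is the constant sheaf on $M'\cup e$. This sheaf is locally a summand of $B$, and $\DD B$ vanishes along $e$. So the local homology of $M'\cup e$ vanishes along $e$. By Mayer--Vietoris, the double of $M'\cup e$ along $e$ is a homology $2$-manifold over $\Bbbk$, hence a surface. By the Schoenflies theorem, $M'\cup e$ is a half-plane near $z$.

Cutting $L\setminus L_0$ along $L_1$ thus gives a surface with boundary $\widehat M$, with interior $M$, and a proper map $\widehat M\to L\setminus L_0$. On the boundary, this map is a finite covering over each $1$-dimensional stratum. So $\partial\widehat M$ has finitely many components. Moreover $H^*_c(M;\Bbbk)$ is finite-dimensional, by Proposition~\ref{prop:six}(b). By the classification of surfaces, $\widehat M$ is a compact surface $\Sigma$ minus a finite set $E$. The map extends to $\Sigma\to L$, with $E$ going to $L_0$. Hence $L$ is obtained by attaching $\Sigma$ to the graph $L_1$ along $\partial\Sigma\cup E$. The attaching map is simplicial and non-degenerate for suitable triangulations, so $L$ is a polyhedron.
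\end{proof}

\section{Intersection homology. Theorem C}

\begin{quote}
We define intersection homology for general perversities and prove duality and invariance. We end with a discussion of the hypotheses.
\end{quote}

Let $(X,\cS)$ be stratified by Theorem~\ref{thm:A} or~\ref{thm:B}. We assume that $X$ has \emph{pure dimension} $n$, which means that $M_n$ is dense. The strata of dimension $n$ are \emph{regular}, and the others are \emph{singular}. A \emph{perversity} is a map $\ov p\colon\cS\to\Z$ which is zero on the regular strata. The complementary perversity is given on the singular strata by $D\ov p(S)=n-\dim S-2-\ov p(S)$.

Let $\cL$ be a local system of finite rank on $M_n$. By \cite[Proposition 1.4.14]{BBD}, it has a unique extension $A=\cP^{\ov p}(\cL)$ to $X$ such that, for each singular stratum $i_S\colon S\to X$,
$$\cH^q(i_S^*A)=0\ \text{ for }q>\ov p(S),\qquad \cH^q(i_S^!A)=0\ \text{ for }q\le\ov p(S)+1.$$
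This is Deligne's sheaf. It is built by adding $M_{n-1},M_{n-2},\dots$ in turn, applying $Rj_*$ and truncating over each new stratum. By Proposition~\ref{prop:six}(c), it is constructible. By \eqref{eq:purity}, it is the only constructible extension of $\cL$ such that, for $x$ in a singular stratum $S$,
\begin{equation}\label{eq:axioms}
\cH^q(A)_x=0\ \text{ for }q>\ov p(S),\qquad \HH^q_x(X;A)=0\ \text{ for }q<n-D\ov p(S).
\end{equation}
These conditions also hold on the regular strata, where $\ov p=D\ov p=0$.

\begin{definition}
Let $\ori$ be the orientation sheaf of $M_n$ over $\Bbbk$. The \emph{tame intersection homology} of $X$ is $\gH^{\ov p}_j(X)=\HH^{n-j}_c(X;\cP^{\ov p}(\ori))$.
\end{definition}

On a pseudomanifold, this agrees with the tame intersection homology defined by chains \cite{F10}, \cite[Theorem B]{CST}.

\begin{theorem}\label{thm:C}
Let $X$ have pure dimension $n$. Let $\cS$ be a stratification given by Theorem~\ref{thm:A} or~\ref{thm:B}, and $\ov p$ a perversity on $\cS$.
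\begin{enumerate}[\rm(i)]
\item There are isomorphisms $\gH^{\ov p}_j(X)^\vee\cong\HH^j(X;\cP^{D\ov p}(\Bbbk))$. If $X$ is compact, these groups are finite-dimensional. If moreover $M_n$ is orientable over $\Bbbk$, then $\gH^{\ov p}_j(X)^\vee\cong\gH^{D\ov p}_{n-j}(X)$.
\item Let $\cT$ be another such stratification, possibly for another marking, which is refined by $\cS$. Let $\ov q$ be a perversity on $\cT$. Suppose that, for each singular $S\in\cS$, the stratum $T\in\cT$ containing $S$ satisfies
\begin{equation}\label{eq:refine}
\ov q(T)\le\ov p(S)\quad\text{and}\quad D\ov q(T)\le D\ov p(S).
\end{equation}
Then $\gH^{\ov p}_*(X,\cS)\cong\gH^{\ov q}_*(X,\cT)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $A=\cP^{\ov p}(\ori)$ and $A'=\DD A[-n]$. By Proposition~\ref{prop:six}(a), $A'$ is constructible and $\cH^q(A')_x\cong\HH^{n-q}_x(X;A)^\vee$. Verdier duality at the point $x$ gives $\HH^q_x(X;A')\cong(\cH^{n-q}(A)_x)^\vee$. So $A'$ satisfies \eqref{eq:axioms} for the perversity $D\ov p$. It restricts to $\Bbbk$ on $M_n$, hence $A'\cong\cP^{D\ov p}(\Bbbk)$. Global Verdier duality and Proposition~\ref{prop:six}(b) give the result.

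(ii) We argue as in \cite{F19}. The complex $\cP^{\ov q}(\ori)$ built from $\cT$ is constructible for $\cS$, and it restricts to $\ori$ on the regular strata of $\cS$. By \eqref{eq:refine}, the conditions \eqref{eq:axioms} for $(\cT,\ov q)$ imply those for $(\cS,\ov p)$. So the two Deligne sheaves are isomorphic.
\end{proof}

Every stratification considered here refines the one given by Theorem~\ref{thm:B} for the empty marking. A Goresky--MacPherson perversity satisfies \eqref{eq:refine} when $\cS$ has no stratum of codimension one. For such perversities and stratifications, the groups therefore depend only on the space $X$. By Example~\ref{ex:cs}, this includes the CS stratifications. The inequalities \eqref{eq:refine} also hold for a K$^*$-perversity of \cite{CST} and its push-forward to the intrinsic CS set.

\begin{remark}\label{rem:hyp}
We discuss the hypotheses and the limits of Theorems~\ref{thm:A} and~\ref{thm:B}.

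$\bullet$ \emph{The embeddings must be open.} Let $A$ be the closed unit ball of $\R^3$. Let $\Theta$ be a closed, countably infinite subset of the equator which meets every open half-circle. Let $B$ be the convex region of the equatorial plane bounded by the tangent lines at the points of $\Theta$. The compact space $X=A\cup B$ is star-shaped near each of its points, so it is locally contractible through embeddings. The points $x$ such that $X\times\R$ is a $3$-manifold near $(x,0)$ form one stable class, namely the relative interior of $B$ minus $A$. This class has a component for each arc of the complement of $\Theta$, so local finiteness fails.

$\bullet$ \emph{The dimension must be finite.} The Hilbert cube is homogeneous and homeomorphic to its own cone, so each of its points has a cone neighborhood. Its local homology is zero.

$\bullet$ \emph{Product charts need not exist}, by Handel's example \cite{Ha}.

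$\bullet$ \emph{We do not prove that the strata are manifolds.} For Theorem~\ref{thm:A}, this would imply that every finite-dimensional Busemann $G$-space is a manifold, since these spaces are homogeneous and locally conical \cite{HR}. By homogeneity, a stratum of Theorem~\ref{thm:A} is a manifold as soon as it contains one Euclidean open set. In general, the theorems of Edwards and Daverman \cite{Da} and of Quinn \cite{Q87b} show that $S\times\R^6$ is a manifold if, and only if, its Quinn index is $1$. So, up to a Euclidean factor, one integer per stratum is the only obstruction.
\end{remark}

\end{document}
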